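# KP Multipair Correlators in BKP Correlators: Arbitrary Group Elements and Shortest Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov expanded KP multipair correlators in BKP correlators for group elements of type B. We give a finite expansion for every KP tau function. We also find all KP tau functions that admit his bilinear expansion, and the least number of terms in it.

### Extended abstract

The main theorem of [15] writes the $N$-pair correlator of a lattice KP tau function $S_\lambda(g)$ as a bilinear sum of lattice BKP correlators. It assumes $\hat g=\hat h^+\hat h^-$. For distinct Miwa variables its sum runs over $4^{N+r-s}$ polarizations, where $\lambda=(\alpha|\beta)$ has Frobenius rank $r$ and $s=\#(\alpha\cap(\beta+1))$.

We remove the assumption on $g$. For every $g\in GL_\infty$, the correlator is a weighted sum of $3^N$ values of one lattice BKP correlator, taken at cube roots of the Miwa variables. In particular, a supersymmetric Schur function is expressed through a single $Q$-function.

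For $g$ of type B, we reduce the bilinear sum to $2^{N+r-s}$ terms (half of this if $\alpha_r=0$) and prove that no choice of weights gives fewer. Finally, a KP tau function has a finite expansion with Orlov's weights if and only if the BKP bilinear form has finite rank $d$ on its point of the Sato Grassmannian. The least number of pairs of lattice BKP tau functions is then $2^{\lfloor d/2\rfloor}$.

## 1 Introduction

The square of a BKP tau function is a KP tau function restricted to odd times [5]. This relation was extended to bilinear expansions of Plücker coordinates in [1], of Schur functions in [7], and of lattices of KP tau functions in [8]. Orlov [15] then allowed the times to be arbitrary supersymmetric Newton sums. In all these works, and in the more recent [19, 20], the KP group element that enters the relation is of type B.

### 1.1 Outline of the problem

The definitions are collected in Section 2. Let $\tau$ be a series in the power sums $p_1,p_2,\dots$, and let $F$ be a series in the odd power sums. We write $\tau(\mathbf a/{-}\mathbf b)$ for the value at $p_n=\sum_{i=1}^N(a_i^n-(-b_i)^n)$, and $F(\mathbf y)$ for the value at $p_n=\sum_i y_i^n$. The *correlators* are

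$$
\tau\{\mathbf a,\mathbf b\}=\det\Big(\frac{b_j}{a_i+b_j}\Big)\,\tau(\mathbf a/{-}\mathbf b),\qquad
F\{\mathbf y\}=\prod_{i<j}\frac{y_j-y_i}{y_j+y_i}\,F(\mathbf y).\tag{1.1}
$$

Identities between correlators are read degree by degree, as identities of rational functions. We use the sequences

$$
\mathbf z=(a_1,b_1,\dots,a_N,b_N),\qquad \zeta=(\beta_1+1,\alpha_1,\dots,\beta_r+1,\alpha_r).
$$

*(a) The known expansion.* Let $S_\lambda(g)$ and $K_\mu(h)$ be the lattice KP and BKP tau functions, so that $S_\lambda(1)=s_\lambda$ and $K_\mu(1)=Q_\mu$. In our normalization, Theorem 4.3 of [15] says that for $h\in B_\infty$

$$
S_\lambda\{\mathbf a,\mathbf b|h\}=4^{-N-r}\sum_{\zeta^+,\zeta^-}\ \sum_{\mathbf z^+,\mathbf z^-}K_{\zeta^+}\{\mathbf z^+|h\}\,K_{\zeta^-}\{\mathbf z^-|h\}.\tag{1.2}
$$

The sums run over the splittings of $\zeta$ and of $\mathbf z$ into two complementary subsequences. The prefactors in (1.1) and the order of the entries absorb the signs and Vandermonde-type factors of [15].

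*(b) Arbitrary group elements.* To every $g\in GL_\infty$ we attach an explicit $g^\sharp\in B_\infty$, and to $\lambda$ the sequence

$$
\lambda^\sharp=(3\alpha_1+1,3\beta_1+2,\dots,3\alpha_r+1,3\beta_r+2).
$$

Put $a_i=u_i^3$ and $b_i=v_i^3$. Theorem 4.1 states that

$$
S_\lambda\{\mathbf a,\mathbf b|g\}=2^{-r}\prod_{i=1}^N\Big({-}\frac{v_i}{6u_i}\Big)\sum_{\omega_1^3=\dots=\omega_N^3=1}\omega_1\cdots\omega_N\,K_{\lambda^\sharp}\{u_1,\omega_1v_1,\dots,u_N,\omega_Nv_N|g^\sharp\}.\tag{1.3}
$$

This covers every formal KP tau function. The number of terms is $3^N$ for all $\lambda$ and $g$.

*(c) The shortest bilinear expansion.* For $h\in B_\infty$, Theorem 4.2 replaces (1.2) by

$$
S_\lambda\{\mathbf a,\mathbf b|h\}=2^{-N-r}\sum_{I\subset\{1,\dots,r\}}\ \sum_{J\subset\{1,\dots,N\}}K_{\zeta\setminus\alpha_I}\{\mathbf z\setminus\mathbf b_J|h\}\,K_{\alpha_I}\{\mathbf b_J|h\}.\tag{1.4}
$$

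Here $\alpha_I=(\alpha_i)_{i\in I}$ and $\mathbf b_J=(b_j)_{j\in J}$, and "$\setminus$" deletes these entries. After simplification there are $2^{N+n(\lambda)}$ terms, where

$$
n(\lambda)=\#\{i:\ \alpha_i>0,\ \alpha_i\notin\beta+1\}\le r-s .
$$

Theorem 4.4 shows that no formula valid for all $h$ is shorter.

*(d) The range of the bilinear expansion.* One may try to reach other KP tau functions by keeping the sum over $\mathbf z^\pm$ in (1.2) and changing the factors. Theorem 4.3 determines when this succeeds with finitely many pairs of factors. It fails already for $e^{p_2/2}$, whereas (1.3) always applies.

**Remark 1.1.** Two ingredients are known. Splitting only the rows of a minor of a skew matrix is Brill's idea [2, 4]. For $h=1$ and vanishing even times, the sum over $I$ in (1.4) is a form of Pragacz's identity [16]; see also [10]. Sorting neutral fermion modes by their residues is the fermionic form of the bar quotient of a strict partition [14], and it was used for other $Q$-function identities in [12, 13]. We have not found formula (1.3), the classification in Theorem 4.3, or the lower bounds in the literature.

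## 2 Preliminaries

### 2.1 Subspaces and groups

**The bilinear form.** Let $\mathcal H=\mathbb C((x))$ and $\mathcal H_m=x^m\mathbb C[[x]]$. For $f=\sum f_jx^j$ and $k=\sum k_jx^j$ put

$$
(f,k)=\sum_j(-1)^jf_jk_{-j}.
$$

This form is symmetric and nondegenerate. We identify $V_M=\operatorname{span}\{x^j:|j|\le M\}$ with $\mathcal H_{-M}/\mathcal H_{M+1}$.

**Groups.** Call a subspace $U$ *balanced* if $\mathcal H_{M+1}\subset U\subset\mathcal H_{-M}$ and $\dim U/\mathcal H_{M+1}=M+1$ for large $M$. Let $GL_\infty$ be the group of bicontinuous linear automorphisms of $\mathcal H$ that preserve the class of balanced subspaces. Define $g^\vee$ by $(gf,g^\vee k)=(f,k)$.

Every bicontinuous isometry $h$ lies in $GL_\infty$. Indeed, $U=h\mathcal H_0$ contains $U^\perp$ with codimension one, which forces $U$ to be balanced.

**The Grassmannian.** The Sato Grassmannian $\mathrm{Gr}$ is the set of complements of balanced subspaces. It is the $GL_\infty$-orbit of $W_\varnothing=x^{-1}\mathbb C[x^{-1}]$. If $W\in\mathrm{Gr}$ and $M$ is large, then

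$$
W\cap\mathcal H_{M+1}=0,\qquad W+\mathcal H_{-M}=\mathcal H,\tag{2.1}
$$

and $W_M=W\cap\mathcal H_{-M}$ embeds isometrically in $V_M$ as a subspace of dimension $M$.

**Definition 2.1.** The *defect* of $W\in\mathrm{Gr}$ is the rank of the form on $W$, that is, $d(W)=\dim W/(W\cap W^\perp)\le\infty$.

**Coordinate subspaces.** The subspace $W_\lambda$ is obtained from $W_\varnothing$ by replacing the monomials $x^{-\beta_i-1}$ with $x^{\alpha_i}$. Its defect is $2n(\lambda)$ if $0\notin\alpha$, and $2n(\lambda)+1$ if $0\in\alpha$. Every finite value occurs.

For a strict partition $\mu$, the isotropic subspace $L_\mu$ is obtained from $W_\varnothing$ by replacing the monomials $x^{-\mu_i}$ with $x^{\mu_i}$.

### 2.2 Fermions and bosonization formulas

**Charged fermions.** With the usual $\psi_j,\psi_j^\dagger$, put $\bar\psi_j=(-1)^j\psi^\dagger_{-j}$. Write $\psi[f]=\sum f_j\psi_j$, and similarly for the other fermions. The only nonzero anticommutators and the vacuum conditions are

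$$
[\psi[f],\bar\psi[k]]_+=(f,k),\qquad \psi_j|0\rangle=0\ \ (j<0),\qquad\bar\psi_j|0\rangle=0\ \ (j\le0).
$$

The operators $\psi$ and $\bar\psi$ have charges $+1$ and $-1$. Let $\mathcal F$ be the Fock space, completed by degree. Its charge zero part is identified with $\mathbb C[[p_1,p_2,\dots]]$ by

$$
s_\lambda=\prod_{i=1}^r\bar\psi_{\beta_i+1}\psi_{\alpha_i}|0\rangle .
$$

**Neutral fermions.** These satisfy

$$
[\varphi[f],\varphi[k]]_+=2(f,k),\qquad\varphi_j|0\rangle=0\ \ (j<0),\qquad \varphi_0|0\rangle=|0\rangle .
$$

Their completed Fock space $\mathcal B$ is identified with $\mathbb C[[p_1,p_3,\dots]]$ by $Q_\mu=\varphi_{\mu_1}\cdots\varphi_{\mu_\ell}|0\rangle$, see [11, 18]. The same formula defines $Q_\xi$ for any sequence $\xi$ of nonnegative integers. It is zero or $\pm Q_\mu$ for a strict partition $\mu$.

**Fields.** Put $\psi\langle y\rangle=\sum_j(-y)^j\psi_{-j}$, and similarly for $\bar\psi$ and $\varphi$. The bosonization formulas [5, 9] read

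$$
\langle0|\prod_{i=1}^N\bar\psi\langle a_i\rangle\psi\langle b_i\rangle\,|\tau\rangle=\tau\{\mathbf a,\mathbf b\},\qquad
\langle0|\varphi\langle y_1\rangle\cdots\varphi\langle y_n\rangle|F\rangle=F\{\mathbf y\}.\tag{2.2}
$$

The rational factors are expanded in the domain where the moduli increase from left to right.

### 2.3 Tau functions

Call an isotropic subspace $P$ a *test subspace* if $\mathcal H_{M+1}\subset P\subset\mathcal H_{-M}$ for large $M$ and $\dim P^\perp/P=1$. Then $P^\perp$ is balanced. We use the following standard facts on decomposable forms and pure spinors [3, 5, 6, 17].

1. For $W\in\mathrm{Gr}$, the vectors annihilated by $\psi[W]$ and $\bar\psi[W^\perp]$ form a line of charge zero. Its generators $\tau_W$, as $W$ varies, are exactly the nonzero formal KP tau functions.
2. For isotropic $L\in\mathrm{Gr}$, the vectors annihilated by $\varphi[L]$ form a line. Its generators $F_L$, as $L$ varies, are exactly the nonzero BKP tau functions. Each $\varphi[f]$ sends a BKP tau function to a BKP tau function or to zero.
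3. For balanced $U$, the continuous functionals on $\mathcal F$ annihilated from the right by $\psi[U]$ and $\bar\psi[U^\perp]$ form a line, supported in charge zero. A generator is nonzero on $\tau_W$ if and only if $W\cap U=0$.
4. For a test subspace $P$, the continuous functionals on $\mathcal B$ annihilated from the right by $\varphi[P]$ form a line. We denote a generator by $\langle P|$.

**Lattice KP tau functions.** For $g\in GL_\infty$, define $\hat g$ on finite vectors by

$$
\hat g|0\rangle=\tau_{gW_\varnothing},\qquad \hat g\,\psi[f]=\psi[gf]\,\hat g,\qquad\hat g\,\bar\psi[f]=\bar\psi[g^\vee f]\,\hat g .
$$

It preserves the charge, and $S_\lambda(g)=\hat gs_\lambda$ is the tau function of $gW_\lambda$.

**Lattice BKP tau functions.** For a bicontinuous isometry $h$, the operator $\varphi[hx^0]$ acts on $F_{hW_\varnothing}$ by $\pm1$. Let $B_\infty$ consist of those $h$ for which the sign is $+$. It contains exactly one of $h$ and $-h$. For $h\in B_\infty$, define $\check h$ by

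$$
\check h|0\rangle=F_{hW_\varnothing},\qquad\check h\,\varphi[f]=\varphi[hf]\,\check h,
$$

and put $K_\xi(h)=\check hQ_\xi$. Then $K_\mu(h)$ is the BKP tau function of $hL_\mu$.

## 3 Key lemmas

### 3.1 Two realizations of the charged fermions

The first lemma is a form of the factorization lemma of [7, 9]. Put $A[f]=\varphi[f]\otimes1$ and $B[f]=1\otimes\varphi[f]$; these operators commute. Also put $\phi=\psi+\bar\psi$.

**Lemma 3.1.** *The part of $\mathcal F$ of even charge can be identified with the completed product $\mathcal B\otimes\mathcal B$, vacuum to vacuum, so that*

$$
\bar\psi[k]\psi[f]=\tfrac14(A[k]+B[k])(A[f]+B[f]),\qquad
\phi[k]\psi[f]=\tfrac12A[k](A[f]+B[f]).\tag{3.1}
$$

*For $h\in B_\infty$ we may normalize $\hat h$ so that $\hat h=\check h\otimes\check h$.*

*Proof.* On $\mathcal B\otimes\mathcal B\otimes\mathbb C^2$ set

$$
\psi=\tfrac12(A\sigma+B\varepsilon),\qquad\bar\psi=\tfrac12(A\sigma-B\varepsilon),\qquad
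\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

The charged anticommutation relations hold. The vector $|0\rangle\otimes|0\rangle\otimes(1,0)^T$ satisfies the vacuum conditions and generates the module. So this module is $\mathcal F$, and the even part corresponds to the first coordinate of $\mathbb C^2$.

From the even part to the odd part, $\psi$ and $\bar\psi$ act as $\frac12(A+B)$ and $\frac12(A-B)$. In the opposite direction they act as $\frac12(A-B)$ and $\frac12(A+B)$. This gives (3.1).

The vector $\check h|0\rangle\otimes\check h|0\rangle$ is annihilated by $A[f]$ and $B[f]$ for $f\in hW_\varnothing$, and by $(A-B)[hx^0]$. Hence it is $\tau_{hW_\varnothing}$. The operator $\check h\otimes\check h\otimes1$ also has the intertwining properties that define $\hat h$. ∎

The operator $\check h\otimes\check h$ is the element $\hat h^+\hat h^-$ of [15].

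**Definition 3.2.** For $F,G\in\mathcal B$, let $F\star G$ be the charge zero component of $F\otimes G$.

By (2.2) and (3.1),

$$
(F\star G)\{\mathbf a,\mathbf b\}=4^{-N}\sum_{\mathbf z^+,\mathbf z^-}F\{\mathbf z^+\}\,G\{\mathbf z^-\}.\tag{3.2}
$$

Applying (3.1) to the modes in $s_\lambda$ as well gives (1.2). A series is determined by its correlators for all $N$. So an expansion with Orlov's weights, valid for all $N$, is the same as an equality $\tau=\sum_kF_k\star G_k$.

The second realization uses one neutral fermion. Every element of $\mathcal H$ has a unique form $xf(x^3)+x^{-1}k(x^3)+l(x^3)$. For $g\in GL_\infty$ define

$$
g^\sharp:\ xf(x^3)+x^{-1}k(x^3)+l(x^3)\ \longmapsto\ x\,(gf)(x^3)+x^{-1}(g^\vee k)(x^3)+l(x^3).
$$

**Lemma 3.3.** *There is a continuous linear map $\iota:\mathcal F\to\mathcal B$ with*

$$
\iota|0\rangle=|0\rangle,\qquad\iota\,\psi_j=\varphi_{3j+1}\,\iota,\qquad\iota\,\bar\psi_j=-\tfrac12\varphi_{3j-1}\,\iota .\tag{3.3}
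$$

*It satisfies $\langle0|\iota=\langle0|$ and $\iota s_\lambda=2^{-r}Q_{\lambda^\sharp}$. For $g\in GL_\infty$, the map $h=g^\sharp$ lies in $B_\infty$, and $\check h$ can be normalized so that $\check h\iota=\iota\hat g$.*

*Proof.* The first two summands in the decomposition of $\mathcal H$ are isotropic and orthogonal to the third. Moreover,

$$
(xf(x^3),x^{-1}k(x^3))=-(f,k).
$$

Thus $g^\sharp$ is an isometry, and the operators $\varphi_{3j+1}$, $-\frac12\varphi_{3j-1}$ satisfy the charged relations. They also satisfy the charged vacuum conditions. This defines $\iota$. It sends basis monomials to multiples of distinct basis monomials, so it extends to the completions and $\langle0|\iota=\langle0|$. Further,

$$
\iota s_\lambda=\prod_i\big({-}\tfrac12\varphi_{3\beta_i+2}\varphi_{3\alpha_i+1}\big)|0\rangle=2^{-r}Q_{\lambda^\sharp}.
$$

Let $W=gW_\varnothing$. Then

$$
hW_\varnothing=xW(x^3)\oplus x^{-1}W^\perp(x^3)\oplus x^{-3}\mathbb C[x^{-3}].
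$$

By (3.3), the first two summands annihilate the nonzero vector $\iota\tau_W$. The third does too, since the $\varphi_{3j}$ anticommute with all modes in (3.3). The operator $\varphi[hx^0]=\varphi_0$ fixes $\iota\tau_W$, since this vector involves only monomials of even length. Hence $h\in B_\infty$, and we may take $\check h|0\rangle=\iota\tau_W$. The equality $\check h\iota=\iota\hat g$ follows from the intertwining relations. ∎

### 3.2 A normal form

**Lemma 3.4.** *If $W\in\mathrm{Gr}$ and $d(W)=d(W_\lambda)$, then $W=hW_\lambda$ for some $h\in B_\infty$.*

*Proof.* The radical $Z=W\cap W^\perp$ has finite codimension in $W$. Take $M>\max(\alpha_1,\beta_1+1)$ so large that (2.1) holds and $W_M+Z=W$. Then $Z+\mathcal H_{-M}=\mathcal H$. For each $j>M$ we can therefore choose $e_{-j}\in Z$ with $e_{-j}-x^{-j}\in\mathcal H_{-M}$.

We have $W=W_M\oplus\operatorname{span}(e_{-j})$. For $j,k>M$,

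$$
(e_{-j},e_{-k})=0,\qquad(x^k,e_{-j})=(-1)^j\delta_{jk}.
$$

Let $V'$ consist of the $f\in\mathcal H_{-M}$ orthogonal to all $e_{-j}$. The condition $(f,e_{-j})=0$ determines $f_j$ from the image of $f$ in $V_M$. So the projection $V'\to V_M$ is an isometric isomorphism. Also $W_M\subset V'$.

The subspaces $W_M\subset V'$ and $W_\lambda\cap V_M\subset V_M$ have the same dimension and rank. By Witt's theorem, some isometry $V_M\to V'$ maps the second onto the first. Extend it by $x^{-j}\mapsto e_{-j}$ for $j>M$, and by the identity on $\mathcal H_{M+1}$. The result is a bicontinuous isometry $h$ with $hW_\lambda=W$. Replace $h$ by $-h$ if necessary. ∎

### 3.3 Lemmas for the lower bounds

**Lemma 3.5.** *Let $P$ be a test subspace.*

1. *If $P\cap L\ne0$, then $\langle P|F_L\rangle=0$.*
2. *The functional $\langle P,P|=\langle P|\otimes\langle P|$ is annihilated from the right by $\psi[P^\perp]$ and $\bar\psi[P]$. It is supported in charge zero, and $\langle P,P|\tau_W\rangle\ne0$ whenever $W\cap P^\perp=0$.*

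*Proof.* For the first claim, take $0\ne f\in P\cap L$ and $k$ with $(f,k)=1$. Then

$$
2\langle P|F_L\rangle=\langle P|\,[\varphi[f],\varphi[k]]_+\,|F_L\rangle=0.
$$

For the second, let $f\in P^\perp$. By fact 4, $\langle P|\varphi[f]$ is a multiple of $\langle P|$. So $\langle P,P|$ is annihilated by $(A-B)[f]$. It is annihilated by $(A+B)[f]$ when $f\in P$. Now use the formulas in the proof of Lemma 3.1, and fact 3 with $U=P^\perp$. ∎

In the next lemma, orthogonal complements are taken in $V_M$.

**Lemma 3.6 (covering).** *Let $W\subset V_M$ have dimension $M$ and rank $d$. Let $\mathcal M$ be a family of subspaces $L_\mu\cap V_M$ with $\mu_1\le M$. Suppose that for every maximal isotropic $P\subset V_M$ with $W\cap P^\perp=0$, some $L\in\mathcal M$ has $L\cap P=0$. Then $\#\mathcal M\ge2^{\lfloor d/2\rfloor}$. In particular, such subspaces $P$ exist.*

*Proof.* We say that $\mathcal M$ *covers* $W$, and use induction on $M$. The case $M=0$ is clear. Put $\xi_i=x^i$, $\eta_i=(-1)^ix^{-i}$ and $H_i=\operatorname{span}(\xi_i,\eta_i)$. Then $(\xi_i,\eta_i)=1$, and each $L\in\mathcal M$ contains exactly one of $\xi_i,\eta_i$.

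*Step 1.* Suppose that for some $i$, neither $\xi_i$ nor $\eta_i$ lies in $W\cup W^\perp$. Let $W'$ be the image of $W\cap\xi_i^\perp$ in $\xi_i^\perp/\mathbb C\xi_i=H_i^\perp$. It has dimension $M-1$ and rank at least $d-2$.

Let $P'\subset H_i^\perp$ be maximal isotropic, with its orthogonal complement in $H_i^\perp$ meeting $W'$ trivially. Then $P=\mathbb C\xi_i\oplus P'$ satisfies $W\cap P^\perp=0$. Any $L\in\mathcal M$ with $L\cap P=0$ has the form $\mathbb C\eta_i\oplus L'$ with $L'\cap P'=0$.

So the members of $\mathcal M$ that contain $\eta_i$ give a cover of $W'$. By induction there are at least $2^{\lfloor d/2\rfloor-1}$ of them. The same holds for the members that contain $\xi_i$, and the bound follows.

*Step 2.* Suppose that Step 1 does not apply. Let $T_i(t)$ multiply $\xi_i$ by $t$ and $\eta_i$ by $t^{-1}$, and fix $H_i^\perp$. Assume that $W$ is not $T_i$-invariant. By symmetry, we may assume $\eta_i\in W\cup W^\perp$. If $\eta_i$ lay in both $W$ and $W^\perp$, then $W$ would be invariant. Two cases remain.

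- If $\eta_i\in W\setminus W^\perp$, then $W=\operatorname{span}(\eta_i,\xi_i+y)\oplus W'$ with $y\in H_i^\perp$ and $W'\subset H_i^\perp$. Its rank is $2+\operatorname{rank}W'$, and $T_i(t)W\to H_i\oplus W'$ as $t\to\infty$.
- If $\eta_i\in W^\perp\setminus W$, then $W=\{w+\ell(w)\eta_i:w\in W'\}$ for some $W'\subset H_i^\perp$ and a linear form $\ell$. It is isometric to $W'$, and $T_i(t)W\to W'$.

In both cases the limit $W^\infty$ has rank $d$. It is invariant under $T_i$, and under every $T_j$ that preserved $W$.

The family $\mathcal M$ covers $W^\infty$. Indeed, if $W^\infty\cap P^\perp=0$, then $W\cap(T_i(t)^{-1}P)^\perp=0$ for large $t$, and $T_i(t)$ preserves every member of $\mathcal M$.

Replace $W$ by $W^\infty$ and repeat. Eventually either Step 1 applies or $W$ is invariant under all $T_i$. In the latter case $W$ is spanned by monomials.

*Step 3.* Let $W$ be spanned by monomials, and let it contain $n$ of the planes $H_i$. Then $n=\lfloor d/2\rfloor$. Since $\dim W=M$, the number of planes that meet $W$ trivially is $n$ if $x^0\notin W$, and $n+1$ if $x^0\in W$.

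Match each plane $H_i\subset W$ with a different plane $H_j$ that meets $W$ trivially. We build $P$ as a direct sum over orthogonal blocks.

- In a block $H_i\oplus H_j$, take either $\operatorname{span}(\xi_i+\xi_j,\eta_i-\eta_j)$ or $\operatorname{span}(\xi_i+\eta_j,\eta_i-\xi_j)$.
- In a plane that meets $W$ in a coordinate line, take the other coordinate line.
- If $x^0\in W$, one plane $H_k$ is left over. In $\mathbb Cx^0\oplus H_k$, take an isotropic line not orthogonal to $x^0$.

This gives $2^n$ maximal isotropic subspaces $P$ with $W\cap P^\perp=0$. In a block $H_i\oplus H_j$, every $L\in\mathcal M$ meets one of the two listed planes nontrivially. So $L\cap P=0$ for at most one of our subspaces $P$. Hence $\#\mathcal M\ge2^n$. ∎

Let $\mathcal B_M$ be the span of the $Q_\mu$ with $\mu_1\le M$. A subsequence $\mathbf y$ of $\mathbf z$ has *type* $\epsilon\in\{0,1\}^N$ if $\#(\mathbf y\cap\{a_i,b_i\})\equiv\epsilon_i\pmod 2$ for all $i$.

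**Lemma 3.7 (interpolation).** *Let the entries of $\mathbf z$ be distinct nonzero complex numbers, no two of which add up to zero. For each $\epsilon$ there is a BKP tau function $F_\epsilon\in\mathcal B_{2N}$ such that $F_\epsilon\{\mathbf y\}=1$ for the subsequences $\mathbf y$ of type $\epsilon$, and $F_\epsilon\{\mathbf y\}=0$ for the others.*

*Proof.* Introduce Grassmann variables $\theta_y$ for $y\in\mathbf z$. Put $\Theta(F)=\sum_{\mathbf y}F\{\mathbf y\}\theta_{\mathbf y}$, where $\theta_{\mathbf y}$ is the ordered product.

For $f\in x\mathbb C[x]$ we have $[\varphi\langle y\rangle,\varphi[f]]_+=2f(y)$ and $\langle0|\varphi[f]=0$. Hence (2.2) gives

$$
\Theta(\varphi[f]F)=\Theta(F)\cdot2\sum_yf(y)\theta_y .
$$

By Lagrange interpolation, every linear form in the $\theta_y$ arises from such an $f$ of degree at most $2N$. By Wick's theorem, $\Theta(|0\rangle)=e^{\kappa}(1+\vartheta)$, where

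$$
\kappa=\sum_{y\text{ before }y'}\frac{y'-y}{y'+y}\,\theta_y\theta_{y'},\qquad\vartheta=\sum_y\theta_y .
$$

Start with the BKP tau function $\varphi[x^0-f]|0\rangle$, where $2f(y)=1$ for all $y$. Its image is $e^\kappa(1+\vartheta)(1-\vartheta)=e^\kappa$.

For $f,f'\in x\mathbb C[x]$, the operators $1+\varphi[f]\varphi[f']$ lie in the spin group and preserve BKP tau functions. Applying them, we multiply the image by $e^{-\kappa}$ and reach $1$.

Finally, for $i=1,\dots,N$ in turn, multiply the image by $1+\theta_{a_i}\theta_{b_i}$ if $\epsilon_i=0$, and by $\theta_{a_i}+\theta_{b_i}$ if $\epsilon_i=1$. The result is nonzero, so it comes from a BKP tau function. Its coefficients are the required ones. ∎

## 4 Expansions of the correlators

### 4.1 Arbitrary group elements

**Theorem 4.1.** *Let $\tau=\sum_\lambda\pi_\lambda s_\lambda$ be any KP tau function. Then*

$$
\tau^\sharp=\sum_\lambda2^{-r(\lambda)}\pi_\lambda Q_{\lambda^\sharp}
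$$

*is a BKP tau function, where $r(\lambda)$ is the Frobenius rank. With $a_i=u_i^3$ and $b_i=v_i^3$,*

$$
\tau\{\mathbf a,\mathbf b\}=\prod_{i=1}^N\Big({-}\frac{v_i}{6u_i}\Big)\sum_{\omega_1^3=\dots=\omega_N^3=1}\omega_1\cdots\omega_N\ \tau^\sharp\{u_1,\omega_1v_1,\dots,u_N,\omega_Nv_N\}.\tag{4.1}
$$

*If $\tau=S_\lambda(g)$, then $\tau^\sharp=2^{-r}K_{\lambda^\sharp}(g^\sharp)$. Thus (1.3) holds for all $g\in GL_\infty$.*

*Proof.* We have $\tau^\sharp=\iota\tau$, and every KP tau function is $\hat g|0\rangle$ for some $g$. So all claims except (4.1) follow from Lemma 3.3.

Give $\varphi_n$ the *3-charge* $0$, $1$ or $-1$ according to $n$ modulo $3$. This grading respects the relations and the vacuum conditions. The vectors $\tau^\sharp$ and $\langle0|$ have 3-charge zero.

Let $\varphi^{(c)}\langle y\rangle$ be the part of the field of 3-charge $c$. From (3.3),

$$
\varphi^{(1)}\langle y\rangle\,\iota=-y^{-1}\,\iota\,\psi\langle y^3\rangle,\qquad
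\varphi^{(-1)}\langle y\rangle\,\iota=2y\,\iota\,\bar\psi\langle y^3\rangle .
$$

Together with (2.2), this gives

$$
\tau\{\mathbf a,\mathbf b\}=\prod_i\Big({-}\frac{v_i}{2u_i}\Big)\,\langle0|\prod_{i=1}^N\varphi^{(-1)}\langle u_i\rangle\,\varphi^{(1)}\langle v_i\rangle\,|\tau^\sharp\rangle .
$$

We may replace every $\varphi^{(-1)}\langle u_i\rangle$ by the whole field $\varphi\langle u_i\rangle$. Each added term has positive total 3-charge and so contributes zero.

The powers of $v$ in $\varphi^{(1)}\langle v\rangle$ are those congruent to $-1$ modulo $3$. Hence

$$
\varphi^{(1)}\langle v\rangle=\frac13\sum_{\omega^3=1}\omega\,\varphi\langle\omega v\rangle .
$$

Substituting this and applying (2.2) proves (4.1). ∎

**Example.** Let $g=1$ and $N=1$, and let $\lambda=(\alpha|\beta)$ be a hook. For positive $m,l$,

$$
Q_{(m,l)}\{y,y'\}=4(y'^my^l-y^my'^l).
$$

With $(m,l)=(3\alpha+1,3\beta+2)$, the right side of (1.3) is

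$$
\frac12\Big({-}\frac v{6u}\Big)\big({-}12u^mv^l\big)=a^\alpha b^{\beta+1}.
$$

This agrees with $s_\lambda(a/{-}b)=(a+b)a^\alpha b^\beta$.

### 4.2 The short bilinear expansion

**Theorem 4.2.** *For $h\in B_\infty$, formula (1.4) holds, and*

$$
S_\lambda(h)=2^{-r}\sum_{I\subset\{1,\dots,r\}}K_{\zeta\setminus\alpha_I}(h)\star K_{\alpha_I}(h).\tag{4.2}
$$

*In both formulas the sum over $I$ reduces to $2^{n(\lambda)}$ terms.*

*Proof.* Start from

$$
S_\lambda\{\mathbf a,\mathbf b|h\}=\langle0|\prod_{i=1}^N\bar\psi\langle a_i\rangle\psi\langle b_i\rangle\ \hat h\ \prod_{i=1}^r\bar\psi_{\beta_i+1}\psi_{\alpha_i}|0\rangle .
$$

Replace every $\bar\psi$ by $\phi=\psi+\bar\psi$. Since $\hat h$ preserves the charge, the added terms have positive charge and contribute zero. By Lemma 3.1, the expression becomes

$$
2^{-N-r}\langle0|\prod_{i=1}^NA\langle a_i\rangle\big(A\langle b_i\rangle+B\langle b_i\rangle\big)\ (\check h\otimes\check h)\prod_{i=1}^rA_{\beta_i+1}\big(A_{\alpha_i}+B_{\alpha_i}\big)|0\rangle .
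$$

Let $J$ and $I$ record the places where $B$ is chosen. Expanding gives (1.4). Making the replacement only to the right of $\hat h$ gives (4.2).

If $\alpha_i\in\beta+1$ and $i\notin I$, then $\zeta\setminus\alpha_I$ has a repeated positive entry, and the term vanishes. If $\alpha_r=0$, the terms with $r\in I$ and $r\notin I$ agree in pairs, because $\varphi_0|0\rangle=|0\rangle$. There remain $n(\lambda)$ free choices. ∎

The proof uses only the factorization of $\hat h$ and the conservation of charge. It therefore applies to all group elements admitted in [15].

### 4.3 Tau functions with a finite bilinear expansion

**Theorem 4.3.** *Let $W\in\mathrm{Gr}$ have defect $d\le\infty$.*

1. *If $d<\infty$, there is $h\in B_\infty$ such that $\tau_W$ is a linear combination of $2^{\lfloor d/2\rfloor}$ products $K_\mu(h)\star K_\nu(h)$.*
2. *If $\tau_W=\sum_{k=1}^RF_k\star G_k$ with arbitrary $F_k,G_k\in\mathcal B$, then $d\le2R-1$.*
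3. *If in addition $F_k=K_{\mu_k}(h)$ for some $h\in B_\infty$ independent of $k$, then $R\ge2^{\lfloor d/2\rfloor}$. The $G_k$ may still be arbitrary.*

*Thus a finite expansion with Orlov's weights exists if and only if $d<\infty$. This holds if and only if $\tau_W$ is proportional to some $S_\lambda(h)$ with $h\in B_\infty$.*

*Proof.* (1) Choose $\lambda$ with $d(W_\lambda)=d$, so that $n(\lambda)=\lfloor d/2\rfloor$. By Lemma 3.4, $\tau_W$ is proportional to $S_\lambda(h)$ for some $h\in B_\infty$. Apply (4.2).

(2) Apply Lemma 3.6 to $W_M$ and add $\mathcal H_{M+1}$ to the resulting subspace. This gives a test subspace $P$ with $W\cap P^\perp=0$. By Lemma 3.5, we may normalize so that $\langle P,P|\tau_W\rangle=1$. Choose $e\in P^\perp$ with $(e,e)=1$.

By (3.1),

$$
A[f]B[f]=2\bar\psi[f]\psi[f]-(f,f).
$$

This operator preserves the charge, and $\langle P,P|$ is supported in charge zero. Hence

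$$
\sum_{k=1}^R\langle P|\varphi[f]|F_k\rangle\,\langle P|\varphi[f]|G_k\rangle
=\langle P,P|\,\big(2\bar\psi[f]\psi[f]-(f,f)\big)\,|\tau_W\rangle .\tag{4.3}
$$

Take $f=w+ce$ with $w\in W$ and $c\in\mathbb C$. Since $\psi[w]\tau_W=0$ and $\langle P,P|\psi[e]=0$, the right side equals

$$
2c\,(f,e)-(f,f)=c^2-(w,w).
$$

This quadratic form on $W\oplus\mathbb Ce$ has rank $d+1$. The left side is a sum of $R$ products of linear forms, so its rank is at most $2R$.

(3) By (2), $d$ is finite. Put $W'=h^{-1}W$. Take $M$ larger than all parts of the $\mu_k$, and so large that $W'_M$ has dimension $M$ and rank $d$.

Let $\bar P\subset V_M$ be maximal isotropic with $W'_M\cap\bar P^\perp=0$. Then $P=h(\bar P+\mathcal H_{M+1})$ is a test subspace with $W\cap P^\perp=0$. Lemma 3.5 gives

$$
\sum_k\langle P|K_{\mu_k}(h)\rangle\langle P|G_k\rangle=\langle P,P|\tau_W\rangle\ne0 .
$$

For some $k$ we therefore have $P\cap hL_{\mu_k}=0$, and so $\bar P\cap L_{\mu_k}=0$. Thus the subspaces $L_{\mu_k}\cap V_M$ cover $W'_M$, and Lemma 3.6 applies.

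For the last assertion, use Lemma 3.4 and the fact that isometries preserve the defect. ∎

**Example.** The tau function $e^{p_2/2}$ corresponds to $W=e^{x^2/2}W_\varnothing$. Up to signs, the Gram matrix of the basis $e^{x^2/2}x^{-j}$, $j\ge1$, is a Hankel matrix of the coefficients of $e^{x^2}$. This function is not rational, so the rank is infinite by Kronecker's theorem. Hence $e^{p_2/2}$ has no finite expansion with Orlov's weights.

### 4.4 The least number of terms

We now allow arbitrary weights.

**Theorem 4.4.** *Fix $\lambda$, and fix numbers $\mathbf z$ as in Lemma 3.7. Let $c_k$ be constants, $\mu_k,\nu_k$ strict partitions, and $\mathbf y_k,\mathbf y_k'$ subsequences of $\mathbf z$. Suppose that*

$$
S_\lambda\{\mathbf a,\mathbf b|h\}=\sum_{k=1}^Rc_k\,K_{\mu_k}\{\mathbf y_k|h\}\,K_{\nu_k}\{\mathbf y'_k|h\}\tag{4.4}
$$

*for all $M$ and all $h\in SO(V_M)$, extended to $\mathcal H$ by the identity. Then $R\ge2^{N+n(\lambda)}$. So (1.4) has the least possible number of terms.*

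*Proof.* Fix $M\ge2N$ larger than all entries of $\zeta$, $\mu_k$ and $\nu_k$. On $\mathcal B_M$, the operator $\check h$ is a multiple of the spin lift of $h$. By Lemma 3.1, both sides of (4.4) are quadratic forms in this operator.

The isometry $x^{\pm j}\mapsto t^{\pm1}x^{\pm j}$, $1\le j\le M$, lifts to $Q_\mu\mapsto t^{\ell(\mu)}Q_\mu$. As $t\to0$, this lift tends to $|0\rangle\langle0|$. The group $SO(V_M)$ is transitive on maximal isotropic subspaces. Multiplying on both sides by spin elements, we see that (4.4) remains true when $\check h$ is replaced by $|F_\epsilon\rangle\langle P|$. Here $F_\epsilon$ comes from Lemma 3.7, and $P\subset V_M$ is any maximal isotropic subspace, viewed as the test subspace $P+\mathcal H_{M+1}$. Thus

$$
(F_\epsilon\star F_\epsilon)\{\mathbf a,\mathbf b\}\,\langle P,P|s_\lambda\rangle
=\sum_kc_kF_\epsilon\{\mathbf y_k\}F_\epsilon\{\mathbf y'_k\}\,\langle P|Q_{\mu_k}\rangle\langle P|Q_{\nu_k}\rangle .
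$$

There are $2^N$ subsequences of type $\epsilon$, and their complements have the same type. By (3.2), the first factor on the left equals $2^{-N}$. So the left side is nonzero whenever $W_\lambda\cap P^\perp=0$.

On the right, only the terms with $\mathbf y_k$ of type $\epsilon$ can survive. By Lemma 3.5, the subspaces $L_{\mu_k}\cap V_M$ of these terms cover $W_\lambda\cap V_M$. By Lemma 3.6, there are at least $2^{n(\lambda)}$ such terms. Summing over the $2^N$ types proves the bound. ∎

**Remark 4.5.** Suppose that neither factor in $\sum_kF_k\star G_k$ is required to come from one lattice. Then Theorem 4.3 places the least $R$ between $\lfloor d/2\rfloor+1$ and $2^{\lfloor d/2\rfloor}$. These bounds agree for $d\le3$, and we do not determine the value for larger $d$. We also do not claim that $3^N$ in (1.3) is minimal.

## 5 Formulas for two-sided tau functions

Both expansions extend to the two-sided correlators

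$$
\tau\{\mathbf a,\mathbf b;\tilde{\mathbf a},\tilde{\mathbf b}|g\}=\sum_\lambda S_\lambda\{\mathbf a,\mathbf b|g\}\,s_\lambda\{\tilde{\mathbf a},\tilde{\mathbf b}\},\qquad
\tau^{\rm B}\{\mathbf y;\tilde{\mathbf y}|h\}=\sum_\mu2^{-\ell(\mu)}K_\mu\{\mathbf y|h\}\,Q_\mu\{\tilde{\mathbf y}\}.
$$

Let the second set have $\tilde N$ pairs, and define $\tilde{\mathbf z},\tilde u_i,\tilde v_i$ as before. Theorem 4.1 of [15] has $4^{N+\tilde N}$ terms for distinct variables and assumes type B.

**Theorem 5.1.** *For every $g\in GL_\infty$,*

$$
\tau\{\mathbf a,\mathbf b;\tilde{\mathbf a},\tilde{\mathbf b}|g\}=\sum_{\omega,\tilde\omega}\ \prod_{i=1}^N\Big({-}\frac{\omega_iv_i}{6u_i}\Big)\prod_{j=1}^{\tilde N}\Big({-}\frac{\tilde v_j}{6\tilde\omega_j\tilde u_j}\Big)\,
\tau^{\rm B}\{u_1,\omega_1v_1,\dots;\ \tilde\omega_1\tilde u_1,\tilde v_1,\dots|g^\sharp\},
$$

*where all $\omega_i$ and $\tilde\omega_j$ run over the cube roots of unity. For $h\in B_\infty$,*

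$$
\tau\{\mathbf a,\mathbf b;\tilde{\mathbf a},\tilde{\mathbf b}|h\}=2^{-N-\tilde N}\sum_{J,\tilde J}\tau^{\rm B}\{\mathbf z\setminus\mathbf b_J;\ \tilde{\mathbf z}\setminus\tilde{\mathbf a}_{\tilde J}|h\}\ \tau^{\rm B}\{\mathbf b_J;\ \tilde{\mathbf a}_{\tilde J}|h\},
$$

*where $J\subset\{1,\dots,N\}$ and $\tilde J\subset\{1,\dots,\tilde N\}$.*

*Proof.* Put $\psi(y)=\sum_jy^j\psi_j$, and similarly for $\bar\psi$ and $\varphi$. The transposes of (2.2) are

$$
\bar\psi(\tilde b_{\tilde N})\psi(\tilde a_{\tilde N})\cdots\bar\psi(\tilde b_1)\psi(\tilde a_1)|0\rangle=\sum_\lambda s_\lambda\{\tilde{\mathbf a},\tilde{\mathbf b}\}\,s_\lambda,
$$

$$
\varphi(\tilde y_n)\cdots\varphi(\tilde y_1)|0\rangle=\sum_\mu2^{-\ell(\mu)}Q_\mu\{\tilde{\mathbf y}\}\,Q_\mu .
$$

For the second formula of the theorem, replace every $\bar\psi$ by $\phi$ on both sides of $\hat h$. Then apply (3.1), as in Theorem 4.2.

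For the first formula, put $h=g^\sharp$. By Lemma 3.3, $\check h\iota=\iota\hat g$. The operator $\check h$ preserves the 3-charge, because $\check h|0\rangle$ has 3-charge zero and $h$ preserves the three summands of $\mathcal H$. For the fields on the right, (3.3) gives

$$
\iota\,\psi(\tilde u^3)=\frac1{3\tilde u}\sum_{\omega^3=1}\omega^{-1}\varphi(\omega\tilde u)\,\iota,\qquad
\iota\,\bar\psi(\tilde v^3)=-\frac{\tilde v}2\,\varphi^{(-1)}(\tilde v)\,\iota .
$$

Treat the fields on the left as in Theorem 4.1. On both sides of $\check h$, replace every $\varphi^{(-1)}$ by $\varphi$. The added terms have positive 3-charge and vanish, and the bosonization formulas give the claim. ∎
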